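# Time integration and steady-state continuation for 2d lubrication equations at a cost set by the contact lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential propagation and path-following for thin film equations both require linear solves with the shifted or bordered Jacobian. In the framework of Beltrame and Thiele this takes about $N^{3/2}$ operations on a two-dimensional grid of $N$ points. We give a deterministic algorithm that needs $N+I^{3/2}$ operations, up to logarithmic factors. Here $I$ is an explicit integral over the film profile. The algorithm treats the full Jacobian, including the destabilizing pressure and the lateral driving, at arbitrarily small shifts and at saddle-node bifurcations. We bound $I$ by the excess energy for coarsening films, and by the $L^1$ norm of the pressure and related terms for drops of any height. For large pinned drops with a finite contact angle this gives $I=O(\sqrt N)$. The cost is then nearly linear, although the mobility varies by a factor of order $N^{3/2}$.

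## 1. Introduction

A liquid film or drop that is shallow compared with its lateral extent obeys a fourth-order equation for its thickness $h$ [18],
$$
\partial_t h=-\nabla\cdot\{m(h)[\nabla p+P\mathbf e_x]\},\qquad p=\Delta h+\Pi. \tag{1.1}
$$
Here $m$ is the mobility, $\Pi$ the disjoining pressure and $P$ a lateral force. Under partial wetting the liquid collects in drops that rest on a thin precursor film. The drops coarsen, or depin from defects, on very long time scales. Their study calls for large time steps and for the continuation of steady states.

Beltrame and Thiele [5] based both tasks on the Cayley transform $(J-c)^{-1}$ of the Jacobian $J$, with $c$ close to the leading eigenvalue. They evaluate it by an incomplete LU factorization, for which they report about $N^{3/2}$ operations. They identify this step as the one that limits the system size.

Later work added finite elements, mesh adaptation and bifurcation tracking [9, 10]. The general bound for factorizing a grid matrix is still the $O(N^{3/2})$ of nested dissection [12], and no elimination order improves it [14]. Fast iterations exist for fourth-order problems composed of definite second-order operators [2, 21]. The Jacobian of (1.1), however, is nonsymmetric and contains an indefinite operator. Its leading coefficient varies like the cube of the drop height, and in continuation no shift is available to make it definite. We know of no earlier nearly linear bound for these systems that is uniform in the drop size.

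Our approach rests on the fact that these difficulties are concentrated near the contact lines. We partition the grid into squares on which the Jacobian is a small perturbation of a coercive operator with constant coefficients. An integral $I$ bounds the number of squares. On each square all but polylogarithmically many unknowns can be eliminated with sine transforms. Only the remaining system is factorized.

Local solution spaces of this kind go back to Bebendorf and Hackbusch [4] and to Babuška and Lipton [1]. Ma [17] extended them to indefinite and higher-order problems. Partitions that distribute an integral evenly are classical in approximation and spectral theory [6, 11]. What is new here is a local theory for the lubrication Jacobian that is uniform in the shift, a complete operation count in terms of $I$, and estimates of $I$ derived from the equation.

All counts refer to exact arithmetic with classical dense matrix operations. No numerical experiments are reported.

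Section 2 introduces the discrete problem and states the main theorem. Sections 3 and 4 apply it to time integration and continuation. Sections 5 and 6 estimate $I$ for dewetting films and pinned drops, and Section 7 concludes. Appendix A contains the algorithm and the proof of the theorem. Appendix B compares it with other methods.

## 2. Modeling and spatial discretization

### 2.1. Lubrication equation

We consider (1.1) on a periodic square of side $\ell$. The mobility is $C^1$, positive and increasing on the range of $h$. The pressure $\Pi(h,\xi)$ may depend on a prescribed wettability field $\xi$. Our examples are
$$
\Pi=-2e^{-h}(1-e^{-h})-Gh, \tag{2.1}
$$
$$
\Pi=bh^{-3}-(1+\xi)e^{-h}, \tag{2.2}
$$
$$
\Pi=(1+\xi)(h^{-6}-h^{-3}). \tag{2.3}
$$
The first two are used in [5] for dewetting and depinning, respectively.

### 2.2. Spatial discretization

The grid has $N=n^2$ points and spacing $\delta=\ell/n$, where $n\ge8$ is a power of two. For an edge $e=(x,y)$, oriented along a coordinate axis, put $(Dv)_e=v_y-v_x$. Let $L=D^TD$.

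We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\int v=\delta^2\sum_xv_x$. Thus $|Dv|^2$ is the discrete form of $\int|\nabla v|^2$.

We use the standard conservative discretization
$$
F(h)=\delta^{-2}D^T(mg),\qquad g=Dp+\delta P\mathbf e,\qquad p=-\delta^{-2}Lh+\Pi(h,\xi). \tag{2.4}
$$
Here $\mathbf e$ equals one on edges in the $x$-direction and zero on the others. The edge mobility is $m_e=m(h_e)$ with $h_e=(h_x+h_y)/2$. This stencil is more compact than the one in [5], and its Jacobian conserves mass exactly.

### 2.3. Jacobian matrix

Put $V=-\partial_h\Pi$ and $\theta_e=m'(h_e)/m(h_e)$. Differentiation of (2.4) gives
$$
Ju=-\delta^{-4}D^Tm\,[D(L+\delta^2V)u-\Gamma u],\qquad
(\Gamma u)_e=\delta^2\theta_eg_e\,\frac{u_x+u_y}2. \tag{2.5}
$$
We allow all shifts in the sector
$$
\mathcal S=\{z\in\mathbb C:|\arg z|\le2\pi/3\}\cup\{0\}.
$$
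Choose any splitting $V=V_1+V_2$ with $V_1>0$. Explicit choices are given in Sections 5 and 6. Define $I(z)=I_0+I_1(z)$ by
$$
I_0=|D\log m(h)|^2+|D\log V_1|^2+\int|V_2|, \tag{2.6}
$$
$$
I_1(z)=\min\Big\{\frac1{|z|}\sum_em_e\theta_e^2g_e^2,\ \Big(\ell^4\sum_e\theta_e^2g_e^2\Big)^{1/3}\Big\}. \tag{2.7}
$$
For $z=0$ the first entry of the minimum is omitted. These expressions are Riemann sums, so they stay bounded when the mesh is refined for a fixed smooth profile.

Both numerical tasks lead to matrices
$$
\mathbf B=\begin{pmatrix}z-J&\mathbf c\\ \mathbf t^*&\mathbf t_0\end{pmatrix} \tag{2.8}
$$
with between zero and four border rows and columns, which may be dense.

**Theorem 2.1.** *Let $z\in\mathcal S$, let $\mathbf B$ be invertible and let $0<\varepsilon<1$. Let $\varrho$ be a given upper bound for*
$$
N,\quad\varepsilon^{-1},\quad\delta^{\pm1},\quad|z|,\quad m(h)^{\pm1},\quad V_1,\quad|V_2|,\quad|\theta g|,\quad\|\mathbf B^{-1}\|
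$$
*and for the moduli of the border entries. There is an integer*
$$
M\le\min\{N,\ C(1+I(z))\log^2N\}
$$
*and a deterministic algorithm with the following properties, where $k=\lceil C\log\varrho\rceil$.*

1. *Its factorization stage takes $O(Nk^5+M^{3/2}k^6)$ operations.*
2. *Each subsequent solve with $\mathbf B$ has relative Euclidean error at most $\varepsilon$ and takes $O(Nk^2+Mk^5)$ operations.*

*All constants are absolute.*

The proof is in Appendix A. No smoothness or stability of the profile is assumed. Apart from their contribution to $I$, the mobility contrast and the shift enter only through $\log\varrho$, as does the condition number. We write $\widetilde O$ when a fixed power of $\log\varrho$ is suppressed. The total cost is then $\widetilde O(N+I^{3/2})$.

## 3. Time integration

### 3.1. Exponential propagation

The second-order step used in [5] is
$$
h\mapsto h+\tau\varphi_1(\tau J)F(h),\qquad \varphi_j(w)=\sum_{i\ge0}\frac{w^i}{(i+j)!}.
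$$
Schemes of higher order require finitely many further products $\varphi_j(\tau J)f$.

In the Cayley–Arnoldi method with a positive shift, Theorem 2.1 replaces the incomplete factorization. Each Arnoldi vector then costs one solve. To bound the cost of a whole step we use contour quadrature instead, following [20], because its error is explicit.

### 3.2. Cost of a step

**Theorem 3.1.** *Fix $j\ge0$. Let $\varrho$ bound $\varepsilon^{-1}$ and the grid and profile quantities of Theorem 2.1. Suppose also that $\tau^{\pm1}\le\varrho$ and*
$$
\|(w-\tau J)^{-1}\|\le\varrho\qquad\text{for all }w\in1+\mathcal S. \tag{3.1}
$$
*Then $\varphi_j(\tau J)f$ can be computed with error at most $\varepsilon|f|$ in $\widetilde O(N+I(1/\tau)^{3/2})$ operations.*

*Proof.* Put $w(s)=2+\sin(is-\pi/9)$. On a horizontal line in the strip $|\operatorname{Im}s|\le\pi/18$, with $t=\operatorname{Re}s$,
$$
w-1=1-\sin\alpha\cosh t+i\cos\alpha\sinh t,\qquad \pi/18\le\alpha\le\pi/6.
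$$
The real part is at least $-\sin\alpha\,|\sinh t|$. Hence $w\in1+\mathcal S$, which implies $w\in\mathcal S$ and $|w|\ge\sqrt3/2$. The origin and the spectrum of $\tau J$ lie to the left of the contour, so
$$
\varphi_j(\tau J)=\frac1{2\pi i}\int_{\mathbb R}e^{w}w^{-j}(w-\tau J)^{-1}w'(s)\,ds.
$$
The integrand is analytic in the strip. Its norm is at most $C\varrho\cosh t\,\exp(-\sin(\pi/18)\cosh t)$.

For a uniformly decaying analytic function on $|\operatorname{Im}s|<a$, with $L^1$ norm at most $A$ on each horizontal line, the trapezoidal rule with spacing $\Delta s$ has error at most $2A/(e^{2\pi a/\Delta s}-1)$ [19]. We take $\Delta s$ of order $1/k$ and truncate at $|s|=\log(Ck)$. This gives an error below $\varepsilon/2$ with $O(k\log k)$ nodes.

Each node requires one solve at $z=w/\tau\in\mathcal S$, where $I(z)\le(2/\sqrt3)I(1/\tau)$. Apply Theorem 2.1 with relative accuracy $\varrho^{-C}$. ∎

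Subtracting the mean of the computed increment restores the mass exactly and does not increase the error.

Condition (3.1) admits the large steps of [5]. At a steady state with $P=0$ one has $g=0$. Then $J$ is self-adjoint on vectors of mean zero in the inner product defined by $(D^TmD)^{-1}$. Its norm is equivalent to the Euclidean one within a power of $\varrho$. Hence (3.1) holds, after replacing $\varrho$ by a power, whenever $\tau\lambda_{\max}\le1/2$.

The term $I_1$ also has a simple meaning. For $P=0$ the sum $\mathcal D=\sum_em_eg_e^2$ is the rate of energy dissipation, and in all cases
$$
I_1(1/\tau)\le\max_e\theta_e^2\;\tau\mathcal D. \tag{3.2}
$$
A long step in a slow phase is therefore no more expensive than a short step with the same value of $\tau\mathcal D$.

## 4. Continuation of steady-state solutions

Let $\kappa$ be the continuation parameter, $H(\kappa)$ the mean height and $(t,t_\kappa)$ the previous tangent. The tangent predictor and the pseudo-arclength corrector [15] use the matrix
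$$
\begin{pmatrix}
-J&-\partial_\kappa F&\mathbf 1\\
t^T&t_\kappa&0\\
\mathbf 1^T&-NH'(\kappa)&0
\end{pmatrix}. \tag{4.1}
$$
The last row prescribes the mass. The unknown belonging to the last column vanishes, since $F$ and its derivatives have mean zero. Two more borders may fix the position of a drop. Thus (4.1) has the form (2.8) with $z=0$.

**Corollary 4.1.** *If (4.1) is invertible, a tangent or a Newton correction is computed to relative accuracy $\varepsilon$ in $\widetilde O(N+I(0)^{3/2})$ operations. Each further correction with the same matrix takes $\widetilde O(N)$ operations.*

Only the bordered matrix has to be invertible. This remains true at a simple saddle-node bifurcation [15], such as a depinning point. Near a branch point the growth of $\|\mathbf B^{-1}\|$ enters the cost logarithmically. If the corrector keeps the matrix of the last steady state, only the value of $I$ at that state matters.

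## 5. Dewetting and coarsening

Let $P=0$ on a homogeneous substrate. For an unstable flat film choose $V_1=\Pi'(H)$. Then
$$
I=2\Pi'(H)\ell^2=16\pi^2(\ell/\lambda_m)^2,
$$
where $\lambda_m$ is the fastest growing wavelength. So $I$ counts spinodal cells, however many grid points each contains.

For the subsequent coarsening, $I$ is controlled by the energy.

**Proposition 5.1.** *Let $h$ take values in a compact interval on which $m>0$ and $\Pi$ is $C^2$. Let $\Phi\ge0$ satisfy $\Phi''=-\Pi'$ there, with $\Phi''>0$ at each zero of $\Phi$. Then*
$$
I_0\le CE,\qquad E=\tfrac12|Dh|^2+\int\Phi(h),
$$
*where $C$ depends only on $m$, $\Phi$ and the interval.*

*Proof.* The zeros of $\Phi$ are isolated. Choose $v_0>0$ smaller than $\Phi''$ at each of them, and put $V_1=\max(V,v_0)$. Then $V_2$ vanishes near the zeros, so $|V_2|\le C\Phi$. Both $\log m$ and $\log V_1$ are Lipschitz functions of $h$. ∎

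This applies to (2.1) with $0<G<1/4$. The second derivative of $e^{-2h}-2e^{-h}+Gh^2/2$ has two simple zeros. Subtracting the common tangent therefore gives a function $\Phi\ge0$ with two nondegenerate zeros.

By (3.2), a step that satisfies (3.1) and $\tau\mathcal D\le E$ costs $\widetilde O(N+E^{3/2})$. The energy decreases along the exact evolution, so this bound improves as the film coarsens. It is nearly linear once $E\le N^{2/3}$.

## 6. Pinned drops on a heterogeneous substrate

A tall drop has energy proportional to its area, and its height is not confined to a fixed interval. Here the pressure gives a better estimate.

### 6.1. An estimate by the pressure

Let $m=h^3$, let $h\ge h_->0$, and let $\xi$ range over a compact interval. We assume that $\Pi$ is $C^2$ and satisfies two conditions.

- **(P1)** $|\partial_h^i\partial_\xi^j\Pi|\le Ch^{-3-i}$ for $i+j\le2$ and $h\ge h_-$.
- **(P2)** There are $h_*$ and a $C^1$ precursor thickness $h_0(\xi)\in(h_-,h_*)$ such that $(h_0-h)\Pi\ge c(h-h_0)^2$ for $h_-\le h\le h_*$.

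These hold with $h_-\le1/4$, $h_*=2$ and $|\xi|\le1/2$ for (2.3), and for (2.2) with the value $b=0.1$ of [5]. For the latter, note that $h^3e^{-h}$ has positive derivative on $(0,2]$. Constants in this section may depend on $\Pi$ and $h_-$.

**Proposition 6.1.** *For every profile $h\ge h_-$ there is an explicit splitting of $V$ with*
$$
I_0\le C\Big(\int|p|+|D\xi|^2+T\Big),\qquad T=\int_{\{h>h_*\}}h^{-3}.
$$
*The term $T$ can be omitted if $\Pi\le-ch^{-3}$ for $h\ge h_*$, as in (2.3).*

*Proof.* By (P2) there is $v_0>0$ such that $h^4V\ge2v_0$ at $h=h_0(\xi)$. Put $V_1=\max(V,v_0h^{-4})$. By (P1), $h^4V$ is bounded and Lipschitz in $(\log h,\xi)$. Hence $\log V_1$ is Lipschitz in these variables. Moreover $|V_2|\le Ch^{-4}$, and $V_2$ vanishes for $h$ near $h_0$. Therefore
$$
I_0\le C\Big(|D\log h|^2+|D\xi|^2+\int_{\{h\le h_*\}}(h-h_0)^2+T\Big). \tag{6.1}
$$

Test the definition of $p$ with the bounded function $\phi=1-h_0(\xi)/h$:
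$$
\langle Dh,D\phi\rangle-\int\Pi\phi=-\int p\phi. \tag{6.2}
$$
On an edge with $h_x\ge h_y$, put $t=(h_x-h_y)/\sqrt{h_xh_y}$. Then $t\ge\log(h_x/h_y)$ and $t\ge(h_x-h_y)/h_x$. From
$$
\phi_x-\phi_y=h_0(\xi_y)\Big(\frac1{h_y}-\frac1{h_x}\Big)-\frac{h_0(\xi_x)-h_0(\xi_y)}{h_x}
$$
we get $(h_x-h_y)(\phi_x-\phi_y)\ge h_-t^2-Ct|\xi_x-\xi_y|$. Summing over the edges,
$$
\langle Dh,D\phi\rangle\ge\tfrac12h_-|D\log h|^2-C|D\xi|^2.
$$

For $h\le h_*$, (P2) gives $-\Pi\phi\ge c(h-h_0)^2$. For $h>h_*$ we have $-\Pi\phi\ge-Ch^{-3}$ in general, and $-\Pi\phi\ge ch^{-3}$ under the additional assumption. Inserting these bounds in (6.2) and using (6.1) proves both claims. ∎

The term $T$ measures shallow parts of the wetted region. Suppose that the set $\{h_*<h\le t\}$ has area at most $K\ell t$ for all $t$. This describes a drop with a finite contact angle and a contact line of length $O(\ell)$. Summation over dyadic ranges of $t$ then gives $T\le CK\ell$.

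### 6.2. Large steady drops

The natural force scale for a drop of size $\ell$ is $P\sim\ell^{-2}$. At this scale the force on a volume $\ell^3$ is comparable with the force of a defect on a contact line of length $\ell$.

**Theorem 6.2.** *Let $\ell\ge1$, and let $h\ge h_-$ be a steady state of mean height $H$ with*
$$
|Dh|^2\le K\ell^2,\qquad|D\xi|^2\le K\ell,\qquad|P|\le K\ell^{-2}.
$$
*If $P\ne0$, assume also that $h\le K$ on a grid strip of width at least $\ell/K$ that spans the domain in the $y$-direction. Then, for all $z\in\mathcal S$,*
$$
I(z)\le C_K\big(\ell+\ell^2/H+T\big).
$$
*The term $T$ can be omitted for (2.3).*

*Proof.* The steady-state equation $D^T(mg)=0$ says that $g$ minimizes $\sum_em_e\tilde g_e^2$ among all fields $\tilde g=D\psi+\delta P\mathbf e$. For $P=0$ this gives $g=0$.

For $P\ne0$, let the strip contain $n'\ge n/K$ columns of $x$-edges. Choose $\psi$, depending on $x$ only, so that $\tilde g=P\ell/n'$ on these edges and $\tilde g=0$ elsewhere. Then
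$$
\sum_em_eg_e^2\le K^3nn'(P\ell/n')^2\le K^4P^2\ell^2.
$$
Since $m\ge h_-^3$ and $|\delta P\mathbf e|=|P|\ell$, in both cases $|g|+|Dp|\le C_K/\ell$. With $\theta_e\le3/h_-$, this gives $I_1\le C_K\ell^{2/3}$.

Let $\bar p$ be the mean pressure. Poincaré's inequality gives
$$
\int(p-\bar p)^2\le\ell^2|Dp|^2\le C_K,\qquad\int(h-H)^2\le\ell^2|Dh|^2\le K\ell^4.
$$
Testing the definition of $p$ with $h$, and using $|\Pi h|\le C$, we find
$$
\bar pH\ell^2=-|Dh|^2+\int\Pi h-\int(p-\bar p)(h-H)=O(\ell^2).
$$
Hence $\int|p|\le C_K(\ell^2/H+\ell)$. Proposition 6.1 completes the proof. ∎

Consider a drop with $H\ge\ell/K$ and, in the case of (2.2), $T=O(\ell)$. On any grid with $\delta\le1$ we obtain $I=O(\ell)=O(\sqrt N)$. The Cayley transform and the continuation matrix at such a state therefore cost
$$
\widetilde O(N+N^{3/4})=\widetilde O(N).
$$
This holds on stable and unstable branches alike. It is optimal up to logarithms, because the output has $N$ entries.

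For (2.3) with $P=0$, $\xi=0$ and $H>1$, the lower bound on $h$ is automatic. The pressure is constant, and testing with $h-1$ gives $p\le0$. At a minimum of $h$ one has $\Pi\le p$, so $h\ge1$. In this case $I\le C_K(\ell+\ell^2/H)$ for every steady state whose mean square slope is at most $K$.

## 7. Conclusion

The linear algebra of exponential propagation and continuation for 2d lubrication equations can be done in $\widetilde O(N+I^{3/2})$ operations. The exponent $3/2$ thus applies to a measure of the contact lines instead of the number of grid points. For the large pinned drops of Section 6 this saves a factor $\sqrt N$, up to logarithms.

The result concerns the cost of a step, not the number of steps. There is no gain when $I$ is comparable with $N$, as for profiles that are rough on the grid scale. The constants and logarithmic powers are not optimized, and rounding errors are not analyzed. The system size at which an implementation would overtake sparse elimination remains to be determined.

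## Appendix A. Reduction of the Jacobian

Throughout this appendix, $C$ denotes absolute constants. Put $\zeta=\delta^4z$ and $\gamma_e=\delta^2|\theta_eg_e|$. By (2.5), the equation $(z-J)u=f$ is equivalent to $\mathcal KU=(0,\delta^4f)$, where $U=(u,\mu)$ and
$$
\mathcal KU=\big((L+\delta^2V)u-\mu,\ \ \zeta u+D^Tm(D\mu-\Gamma u)\big). \tag{A.1}
$$
The operator $\mathcal K$ couples nearest neighbors only.

We use the discrete Sobolev inequality (see [7]). On any grid square $S$ of side at most $n$,
$$
\max_{x,y\in S}|v_x-v_y|^2\le\Lambda\sum_{e\subset S}|(Dv)_e|^2,\qquad\Lambda=C\log n\ge1. \tag{A.2}
$$

### A.1. Partition of the grid

Let $Q$ be a dyadic square of $r\times r$ points with $r\le n/8$. Let $\Omega$ and $Q^+$ be the concentric squares of sides $3r$ and $5r$. Distances are measured in the maximum norm. Fix $c_0=2^{-14}$, and call $Q$ *good* if the following hold on $Q^+$:

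- **(a)** $\max m(h)\le(1+c_0)\min m(h)$ and $\max V_1\le(1+c_0)\min V_1$;
- **(b)** $\delta^2\sum|V_2|\le c_0/\Lambda$;
- **(c)** $\min\{|\zeta|^{-1}\sum m_e\gamma_e^2,\ r^4\sum\gamma_e^2\}\le c_0/\Lambda$.

For $\zeta=0$ the first entry in (c) is omitted. Start from the 64 squares of side $n/8$, and subdivide each square until it is good or is a single point. Call the resulting squares *leaves*, and let $M$ be their number. Finding them takes $O(N\log N)$ operations.

**Lemma A.1.** *One has $M\le C(1+I(z))\log^2N$. The sides of adjacent leaves differ by a factor of at most four.*

*Proof.* At a fixed size $r$, each point belongs to at most 25 of the sets $Q^+$. If (a) fails, then (A.2) shows that $Q^+$ contributes at least $1/(C\Lambda)$ to one of the first two terms of $I_0$. If (b) fails, the same holds for the third term. At most $C\Lambda I_0$ squares of size $r$ fail in these ways.

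The number of squares that fail (c) is bounded by each of
$$
\frac{C\Lambda}{|\zeta|}\sum_em_e\gamma_e^2,\qquad C\Lambda r^4\sum_e\gamma_e^2,\qquad\frac N{r^2}.
$$
The minimum of the last two is at most $(C\Lambda N^2\sum_e\gamma_e^2)^{1/3}$. This number is therefore at most $C\Lambda I_1(z)$. There are $O(\log n)$ sizes, and each subdivision adds three leaves. This proves the bound on $M$.

Suppose that adjacent leaves $Q$ and $Q'$ have sides $r\ge8r'$. Then $Q$ is good. The fivefold enlargement of the parent of $Q'$ lies in $Q^+$. That parent inherits (a)–(c) and would not have been subdivided, a contradiction. ∎

### A.2. Local solution

Fix a good leaf. Let $\bar m$ and $\bar W$ be the minima of $m(h)$ and $\delta^2V_1$ on $Q^+$. The smallest Dirichlet eigenvalue of $L$ on $\Omega$ is
$$
\lambda=8\sin^2\frac{\pi}{2(3r+1)}\ge\frac1{2r^2}.
$$
Write $\zeta=|\zeta|e^{i\vartheta}$ with $|\vartheta|\le2\pi/3$, and put
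$$
a=\Big(\frac{|\zeta|}{\bar m}+\frac{\lambda^2}4\Big)^{1/2},\qquad a'=\frac{|\zeta|}{\bar ma},\qquad\alpha_e=\frac{m_e}{\bar m}.
$$
Then $0\le a-a'=\lambda^2/(4a)\le\lambda/2$ and $1\le\alpha_e\le1+c_0$.

In (A.1) take $au$ as the first unknown, multiply the first row by $a$, and divide the second row by $\bar m$. These factors and their inverses are at most $\varrho^C$. We keep the notation $U=(u,\mu)$ for the scaled unknowns. With $Y=(v,\nu)$, the scaled operator has the form
$$
\begin{aligned}
\mathfrak k(U,Y)={}&\langle Du,Dv\rangle+\langle\delta^2Vu,v\rangle-a\langle\mu,v\rangle+a'e^{i\vartheta}\langle u,\nu\rangle\\
&+\langle\alpha D\mu,D\nu\rangle-a^{-1}\langle\alpha\Gamma u,D\nu\rangle.
\end{aligned}
$$
By (c) and the definition of $a$, the numbers $\beta_e=\alpha_e\gamma_e/a$ satisfy
$$
\sum_{e\subset Q^+}\beta_e^2\le64c_0/\Lambda. \tag{A.3}
$$

For pairs supported in $\Omega$ we use the norm
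$$
\|U\|_1^2=|Du|^2+\bar W|u|^2+|D\mu|^2.
$$
Operator norms in this subsection and the next refer to this norm and its dual. Let $G$ be the solution operator of $\mathfrak k$ on these pairs, with zero Dirichlet data.

**Lemma A.2.** *The operator $G$ exists and $\|G\|\le8$. There is an operator $R$ with $\|R\|\le1/2$ such that $\widetilde G=(1-R^k)G$ has norm at most $8$ and can be applied in $O(kr^2\log(2r))$ operations.*

*Proof.* Obtain $\mathfrak k_0$ from $\mathfrak k$ by replacing $\delta^2V$, $\alpha$ and $\Gamma$ with $\bar W$, $1$ and $0$. Then
$$
\begin{aligned}
\operatorname{Re}\big(e^{-i\vartheta/2}\mathfrak k_0(U,U)\big)
&=\cos(\vartheta/2)\|U\|_1^2-(a-a')\operatorname{Re}\big(e^{i\vartheta/2}\langle u,\mu\rangle\big)\\
&\ge\tfrac12\|U\|_1^2-\tfrac\lambda4|U|^2\ \ge\ \tfrac14\|U\|_1^2.
\end{aligned}
$$
So the solution operator $G_0$ of $\mathfrak k_0$ has norm at most $4$. The sine transform reduces it to $2\times2$ systems, so it costs $O(r^2\log(2r))$ operations.

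For $u$ supported in $\Omega$, (A.2) gives $\max|u|^2\le\Lambda|Du|^2$. Using (a), (b) and (A.3), we obtain
$$
|(\mathfrak k-\mathfrak k_0)(U,Y)|\le(2c_0+8\sqrt{c_0})\|U\|_1\|Y\|_1\le\tfrac18\|U\|_1\|Y\|_1.
$$
Identify forms with operators and put $R=G_0(\mathfrak k_0-\mathfrak k)$. Then $\|R\|\le1/2$ and $G=\sum_{i\ge0}R^iG_0$. The first $k$ terms give $\widetilde G$. ∎

This is the iteration of Concus and Golub [8]. The scaling by $a$ makes its rate independent of the shift, down to $z=0$.

### A.3. Local spaces

**Lemma A.3.** *There are a linear map $\mathcal P$ and a space $\mathcal X=\bigoplus_Q\mathcal X_Q$, where $\mathcal X_Q$ is supported on the leaf $Q$ and has dimension $O(k^2)$, such that*
$$
\operatorname{dist}(U-\mathcal P\mathcal KU,\ \mathcal X)\le\varrho^C2^{-k}|U|\qquad\text{for every }U. \tag{A.4}
$$
*Orthonormal bases of all $\mathcal X_Q$ are found in $O(Nk^5)$ operations. One application of $\mathcal P$ takes $O(Nk^2)$ operations.*

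*Proof.* Let $c_1\le1$ be a small absolute constant, fixed below. On a leaf with $r<2k/c_1$, let $\mathcal X_Q$ contain all pairs supported on $Q$, and let $\mathcal Pf=0$ there. Every other leaf is good, and we work on it in the scaled variables.

*Nested cutoffs.* Let $f$ be the restriction of $\mathcal KU$ to $\Omega$, and put $Z=U-Gf$. Then $\mathfrak k(Z,Y)=0$ for all $Y$ supported in $\Omega$. Let $d=r/(2k)\ge1$, let $\chi_0$ be the indicator of $\Omega$, and put
$$
\chi_j(x)=\min\Big\{1,\ \max\Big\{0,\ 2(k-j)+1-\frac{\operatorname{dist}(x,Q)}d\Big\}\Big\},\qquad1\le j\le k.
$$
Then $|(D\chi_j)_e|\le1/d$ and $\chi_k=1$ on $Q$. Also $\chi_{j-1}=1$ at both ends of every edge on which $\chi_j$ varies.

Let $C_j$ be the operator of the commutator form
$$
\mathfrak c_j(U,Y)=\mathfrak k(\chi_jU,Y)-\mathfrak k(U,\chi_jY).
$$
This form involves only the edges on which $\chi_j$ varies. Since $\mathfrak k(Z,\chi_jY)=0$, the functions $Z_j=\chi_jZ$ satisfy
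$$
Z_j=GC_jZ_{j-1}=\widetilde GC_jZ_{j-1}+R^kZ_j. \tag{A.5}
$$

*Splitting the commutator.* An edge $e=(x,y)$ contributes to $\mathfrak c_j$ the term
$$
\alpha_e(D\chi_j)_e\big(\mu_x\overline{(D\nu)_e}-(D\mu)_e\overline{\nu_x}\big).
$$
It contributes the same expression in $u$ and $v$, without $\alpha_e$. It also contributes a term from $\Gamma$ of modulus at most
$$
Cd^{-1}\beta_e\max(|u_x|,|u_y|)\,(|\nu_x|+|\nu_y|).
$$

Let $s=\lfloor c_1d\rfloor\ge c_1d/2$. Tile the grid with cells $\omega$ of $(s+1)\times(s+1)$ points that share their sides. The contributing edges lie in a frame of width $O(d)$ and length $O(r)$, so $O(k)$ cells cover them. Assign each such edge to one cell that contains it. This gives $\mathfrak c_j=\sum_\omega\mathfrak c_\omega$.

Denote cell means by $U_\omega$ and $Y_\omega$, and define
$$
\mathfrak c_j'(U,Y)=\sum_\omega\mathfrak c_\omega(U-U_\omega,\ Y-Y_\omega).
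$$
On each cell, Poincaré's inequality gives $|U-U_\omega|\le Cs|DU|$, and likewise for $Y$. For the term from $\Gamma$ we also use (A.3) and $\max|u-u_\omega|\le2\sqrt\Lambda\,\|U\|_1$. Cauchy–Schwarz then gives, for $U$ and $Y$ supported in $\Omega$,
$$
|\mathfrak c_j'(U,Y)|\le C\frac sd\,\|U\|_1\|Y\|_1.
$$
Fix $c_1$ so that the associated operator satisfies $\|C_j'\|\le1/16$.

The remainder $C_j''=C_j-C_j'$ has the form
$$
\sum_\omega\big[\mathfrak c_\omega(U,Y_\omega)+\mathfrak c_\omega(U_\omega,Y-Y_\omega)\big].
$$
Each cell mean has two components. The range of $C_j''$ therefore lies in a space $\mathcal W_j$ spanned by four explicit vectors per cell, and $\dim\mathcal W_j=O(k)$.

*The recursion.* Define
$$
X_0=\{0\},\qquad X_j=\widetilde GC_j'X_{j-1}+\widetilde G\mathcal W_j.
$$
Then $\dim X_k=O(k^2)$. Let $\Delta_j$ be the distance from $Z_j$ to $X_j$ in $\|\cdot\|_1$. Since $\|\widetilde GC_j'\|\le1/2$, (A.5) gives
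$$
\Delta_j\le\tfrac12\Delta_{j-1}+2^{-k}\|Z_j\|_1.
$$
Hence $\Delta_k\le3\cdot2^{-k}\max_j\|Z_j\|_1\le\varrho^C2^{-k}|U|$.

On $Q$ we have $U=\widetilde Gf+R^kGf+Z_k$. Let $\mathcal Pf=\widetilde Gf$ on $Q$, and let $\mathcal X_Q$ be the restriction of $X_k$ to $Q$. Undoing the scaling and summing over at most $N$ leaves proves (A.4).

*Cost.* Building $X_k$ takes $O(k^3)$ applications of $\widetilde G$ and $C_j'$, hence $O(r^2k^5)$ operations. Orthonormalization takes $O(r^2k^4)$. The map $\mathcal P$ needs one application of $\widetilde G$ per leaf. Finally, $\sum_Qr^2=N$. ∎

### A.4. The reduced system

We now prove Theorem 2.1. In the variables (A.1), the bordered system reads
$$
\mathcal KU+\widehat{\mathbf c}q=\widehat f,\qquad\mathbf t^*u+\mathbf t_0q=\sigma.
$$
Write it as $\mathcal By=\mathbf r$ with $y=(U,q)$. Elimination of $\mu$ shows that $\|\mathcal B\|$ and $\|\mathcal B^{-1}\|$ are at most $\varrho^C$.

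*Accuracy.* Put $\eta=2^{-k}$. The algorithm minimizes
$$
|\mathcal B\tilde y-\mathbf r|^2+\eta^2|\tilde y|^2
\quad\text{over}\quad
\tilde y=\big(\mathcal P(\widehat f-\widehat{\mathbf c}\tilde q)+X,\ \tilde q\big),\quad X\in\mathcal X, \tag{A.6}
$$
with $\tilde q$ free. By (A.4), one admissible vector lies within $\varrho^C\eta|y|$ of the exact solution $y$. The residual of the minimizer is therefore at most $\varrho^C\eta|y|$, and so is its error, with larger constants $C$. Also $|y|\le\varrho^C|(u,q)|$. Choosing $k=\lceil C\log\varrho\rceil$ with $C$ large enough gives relative error at most $\varepsilon$.

*Structure of the normal equations.* First omit the border rows from the residual in (A.6). The resulting normal matrix is positive definite because $\eta>0$, even when $\mathcal K$ is singular. It has at most four dense rows and columns, belonging to $\tilde q$, which we eliminate last. The omitted border rows add a positive semidefinite term of rank at most four. The Woodbury formula handles it with a bounded number of additional solves.

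The sparse part has one block of size $O(k^2)$ per leaf. It couples only leaves at distance at most two in their adjacency graph $\mathcal G$. By Lemma A.1, $\mathcal G$ has bounded degree and coupled leaves have comparable sizes. Assembly therefore takes $O(Nk^4)$ operations.

*Elimination.* We use two published results.

- A graph with $v$ vertices embedded in the torus has a set of $O(\sqrt v)$ vertices whose removal leaves components of size at most $2v/3$. This set can be found in linear time [13].
- Suppose every $v$-vertex subgraph of a bounded-degree graph on $M$ vertices has such a separator, computable in linear time. Then one can find in $O(M\log M)$ time an elimination order with $O(M\log M)$ fill and $O(M^{3/2})$ operations [16].

The graph $\mathcal G$ is embedded in the torus, since it arises from the periodic grid by contracting the leaves. Given a set of $v$ leaves, add their neighbors in $\mathcal G$, which gives $O(v)$ vertices. A bounded number of applications of the first result leaves components of size at most $v/2$. Remove also the neighbors of all separator vertices. No edge of the distance-two graph then joins two of the given leaves in different components, and $O(\sqrt v)$ vertices have been removed.

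The second result therefore applies to the sparse part. With blocks of size $O(k^2)$, its Cholesky factorization takes $O(M^{3/2}k^6)$ operations. A solve with the factors takes $O(Mk^4\log M)$ operations. Forming the reduced right-hand side and reconstructing $\tilde y$ take $O(Nk^2)$. Together with Lemmas A.1 and A.3, this proves Theorem 2.1. ∎

## Appendix B. Comparison to other algorithms

Consider a drop as in Section 6.2 on a grid of fixed spacing, so that $N$ is of order $\ell^2$. Sparse elimination takes order $\ell^3$ operations, which is also the cost reported in [5]. Theorem 2.1 gives $\ell^2$, up to logarithms.

A single constant-coefficient preconditioner faces a mobility contrast of order $\ell^3$. Even for the definite operator $D^TmD$, the usual conjugate gradient bound is then $\ell^{3/2}$ iterations. The splitting and multilevel methods of [2, 21] concern definite time-step problems. They do not address the indefinite system (4.1).

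Bebendorf [3] proves low-rank approximability, with logarithmic dependence on the contrast, for second-order diffusion operators. Ma [17] obtains local dimensions of order $\log^2(1/\varepsilon)$ in two dimensions for a wide class of problems, with constants that depend on bounds for the coefficients. Lemma A.3 has the same exponent, and its use of nested regions follows [4, 17]. In our setting conditions (a)–(c) make the constants absolute, and Lemma A.1 bounds the number of squares needed to achieve this.

Mesh adaptation [9, 10] uses the same localization to reduce the number of unknowns, and thereby changes the discrete problem. The present method solves the given discrete problem to any prescribed accuracy. For the pinned drops of Section 6, its cost is bounded in advance.
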